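\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,total={5.8in,9in}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\Bif}{\mathcal{B}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}_{\beta,0}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1:} {\it #2}\smallskip}

\title{Robust bifurcations of unicritical correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every non-integer rational number $\beta>1$, hyperbolicity is not dense in the family of holomorphic correspondences $z^{\beta}+c$. In fact, the bifurcation locus of this family is the closure of its interior. For an open and dense set of parameters in the bifurcation locus, the Julia set contains a neighbourhood of the critical point and the postcritical set is dense in the plane.
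\end{abstract}

\maketitle

\noindent{\small MSC-class 2020: 37F05 (Primary), 37F46, 37F15 (Secondary).}

\section{Introduction}

\noindent Fix integers $p>q\geq 2$, not necessarily coprime, and put $\beta=p/q$. For each $c\in\C$, the equation
\begin{equation}\label{family}
(w-c)^q=z^p
\end{equation}
defines a holomorphic correspondence $\f_c(z)=z^\beta+c$. It assigns $q$ images $w$ to each $z\neq0$, and the single image $c$ to the critical point $0$. We prove that hyperbolicity is not dense in this family (Theorem \ref{thmA}). Density fails wherever the family bifurcates: the bifurcation locus is the closure of an open set of parameters whose Julia sets have interior points (Theorem \ref{thmB}).

Work on \eqref{family} has been guided by its likeness to the polynomials $z^d+c$, which form the excluded case $q=1$. The Julia set $J(\f_c)$ is again the closure of the repelling cycles. Siqueira and Smania \cite{SS} constructed branched holomorphic motions of hyperbolic Julia sets. Siqueira proved hyperbolicity near simple centres and when all critical orbits escape \cite{S22}, and bounded the dimension of hyperbolic Julia sets by the zero of a pressure function \cite{S23}. More recently, subhyperbolicity, transversality and Tan Lei's similarity theorem have been extended to Misiurewicz points of \eqref{family}, see \cite{S25a,S25b,Man}. Our results show where the likeness ends.

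\subsection{The Fatou conjecture}
Let $\M$ be the set of parameters for which $0$ has a bounded forward orbit. It is contained in the connectedness locus \cite{S22}. For $q=1$, the Fatou conjecture says that every interior point of this set is hyperbolic, and therefore has a Julia set of zero area. This conjecture is the point of comparison in \cite{BLS,S23}, and zero area is proved in \cite{S23} when $q^2<p$ and $c$ is small. We show that for $q\geq2$ the analogue of the conjecture is false, and so is its consequence about area.

\begin{defi}[Wild parameter]\label{wild}
A parameter $c$ is \emph{wild} if:
\begin{itemize}
\item[$(a)$] $J(\f_c)$ is the closure of its interior, and this interior contains $0$;
\item[$(b)$] the postcritical set $\bigcup_n\f_c^n(0)$ is dense in $\C$;
\item[$(c)$] $J(\f_c)$ contains a dense set of attracting periodic points.
\end{itemize}
\end{defi}

A polynomial has none of these properties. A hyperbolic Julia set does not contain $0$, so a wild parameter is not hyperbolic.

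\begin{thm}[Corollary \ref{fatou}]\label{thmA}
For all $p>q\geq2$, the interior of $\M$ contains a nonempty open set of wild parameters.
\end{thm}

\subsection{The bifurcation locus}
The \emph{bifurcation locus} $\Bif$ is the closure of the set of parameters with an indifferent cycle. We shall see that it is also the set where the critical orbits fail to depend equicontinuously on $c$, in a sense made precise below, and that it contains $\partial\M$ (Theorem \ref{mss}).

For rational maps, the bifurcation locus is nowhere dense in every holomorphic family, by the theorem of Ma\~n\'e, Sad and Sullivan \cite{MSS} and Lyubich \cite{Ly}. Our main result is the opposite statement.

\begin{thm}[Theorem \ref{main} and Corollary \ref{regular}]\label{thmB}
For all $p>q\geq2$, there is an open set of wild parameters whose closure is $\Bif$. In particular, each of the sets $\Bif$ and $\M$ is the closure of its interior.
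\end{thm}

Shishikura \cite{Shi} proved that the Julia set has dimension two for a residual set of parameters in the boundary of the Mandelbrot set. Here it contains a disc, for an open and dense set of parameters in $\Bif$.

When $q$ is large, the non-hyperbolic region can be located explicitly. Put
\[
c_*(\beta)=(\beta-1)\beta^{-\beta/(\beta-1)},\qquad c^*(\beta)=2^{1/(\beta-1)}.
\]
The set $\M$ contains the disc $|c|\leq c_*$ and is contained in the disc $|c|\leq c^*$.

\begin{thm}[Theorem \ref{annulus}]\label{thmC}
As $q\to\infty$ and $p/q\to\beta_0>1$, the parameters satisfying $(a)$ eventually cover every compact subset of the annulus $c_*(\beta_0)<|c|<c^*(\beta_0)$.
\end{thm}

For example, as $\beta\to2$ through non-integer values, non-hyperbolic parameters fill the annulus $1/4<|c|<2$. In the limit they take up at least $63/64$ of the area of $\M$.

\subsection{Related work and strategy}
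Open sets of bifurcations are classical for groups of M\"obius transformations \cite{Sul}. In several complex variables they were found by Buzzard \cite{Buz}, Bianchi and Taflin \cite{BT} and Dujardin \cite{Duj}; see also \cite{Taf,Bie}. It is also known that Julia sets of rational semigroups may have interior points \cite{HM}.

As in \cite{Duj}, robustness will come from a version of the \emph{blenders} of Bonatti and D\'iaz \cite{BD96}. We obtain them from an orbit that joins an attracting fixed point to a repelling one. This is the analogue of a heterodimensional cycle \cite{BD08}, and the use of arithmetic independence of the two multipliers is inspired by Li and Turaev \cite{LT}. The difficulty here is that there is only one parameter to perturb, and it must produce both the connecting orbit and the independence. We achieve this near the cusp $c_*$, where the hypothesis $q\geq2$ supplies an attracting fixed point besides the parabolic one (Section \ref{secblender}). The blender is then carried to every part of $\Bif$ by rescaling, in the manner of Eckmann and Epstein \cite{EE} and McMullen \cite{McM}.

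\section{Active points}

\subsection{Preliminary definitions}
We write $B_r(a)=\{|z-a|<r\}$ and $\D=B_1(0)$. An \emph{orbit} is a finite or infinite sequence with $z_{i+1}\in\f_c(z_i)$. It is \emph{critical} if $z_0=0$. For $A\subset\C$, let $\Orb_c(A)=\bigcup_{n\geq0}\f_c^n(A)$.

By continuity of roots, a finite orbit persists when we perturb $c$ together with its first point, or together with its last point. Hence $\Orb_c(A)$ is open if $A$ is open, and the closure of a forward invariant set is forward invariant.

For $w\in\f_c(z)$, put $d(z,w)=\beta(w-c)/z$ if $z\neq0$, and $d(0,c)=0$. This is a continuous function of $(c,z,w)$, and
\[
|d(z,w)|=\beta|z|^{\beta-1}.
\]
The \emph{derivative} of an orbit $(z_i)_0^n$ is $\prod_{i<n}d(z_i,z_{i+1})$. The orbit is \emph{regular} if $z_0,\ldots,z_{n-1}$ are nonzero. A regular orbit of $\f_{c_0}$ determines a \emph{branch} $g_c(z)\in\f_c^n(z)$, holomorphic near $(c_0,z_0)$ and locally univalent in $z$, and $g_{c_0}'(z_0)$ is the derivative of the orbit. Every orbit that ends outside the countable set $\Orb_c(0)$ is regular.

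A \emph{cycle} is an orbit with $z_n=z_0$ and $n\geq1$, and its derivative is its \emph{multiplier}. Cycles are attracting, indifferent or repelling as usual. (Requiring $n$ to be the first return time to $z_0$ would give the same attracting and repelling periodic points.) The fixed points are the roots of
\[
Q_c(z)=z^p-(z-c)^q.
\]

Two discs will be used throughout. Let $R(c)\geq1$ solve $R^\beta=R+|c|$. Along every orbit that starts in $|z|>R(c)$, the modulus increases to $\infty$. So the disc $|z|\leq R(c)$ contains all bounded orbits. It follows that $\M$ is closed and lies in $\{|c|\leq R(c)\}=\{|c|\leq c^*\}$. Next, let
\[
r_*=\beta^{-1/(\beta-1)},\qquad \Delta=\{|z|\leq r_*\}.
\]
Then $|d(z,w)|<1$ exactly when $|z|<r_*$, and $c_*=r_*-r_*^\beta=\max_{r>0}(r-r^\beta)$. Hence $\Delta$ is forward invariant when $|c|\leq c_*$.

\begin{lem}[No persistent relations]\label{finite}
Once the lengths of the orbits and cycles involved are bounded, each of the following holds for only finitely many parameters:
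\begin{itemize}
\item[$(a)$] a critical orbit reaches a periodic point;
\item[$(b)$] an orbit leads from a fixed point to $0$, or to a different fixed point;
\item[$(c)$] some cycle has multiplier $\rho$, where $\rho$ is a given number of modulus one.
\end{itemize}
\end{lem}

\begin{proof}
By Chevalley's theorem each condition defines a constructible subset of $\C$, which is finite or cofinite. So it suffices to show that all three fail when $|c|$ is large. In that case $R=R(c)=o(|c|)$, and every critical orbit tends to $\infty$. If $z$ has an image in $\overline B_R(0)$, then $|z|^\beta\geq|c|-R$. Hence all cycles are repelling. Moreover, the $q$ images of such a point are more than $2R$ apart, so only one of them lies in $\overline B_R(0)$. Thus an orbit which starts at a fixed point and ends in $\overline B_R(0)$ is constant.
\end{proof}

We denote by $\mathcal E$ the countable set of parameters satisfying $(a)$ or $(b)$.

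\subsection{Marked points}
Orbits are multivalued functions of the parameter, with more and more branch points as their length grows. We therefore express normality through derivatives.

\begin{defi}[Activity]\label{active}
A \emph{marked point} is a holomorphic map $t\mapsto(c(t),x(t))$ from an open set $U\subset\C$ to $\C^2$. An \emph{orbit at $t$} is an orbit $(z_i)$ of $\f_{c(t)}$ with $z_0=x(t)$. Its \emph{velocities} are
\[
v_0=x'(t),\qquad v_{i+1}=d(z_i,z_{i+1})\,v_i+c'(t).
\]
The marked point is \emph{passive} at $t_0$ if there is a constant $C$ such that
\begin{equation}\label{passive}
|v_n|\leq C(1+|z_n|^2)
\end{equation}
for all $n$ and all orbits at all $t$ near $t_0$. Otherwise it is \emph{active} at $t_0$.
\end{defi}

Activity is a closed condition. By the chain rule, $v_i=dz_i/dt$ along any holomorphic family of orbits.

There are two cases of interest. If $c(t)=t$, we speak of the marked point $x(c)$. \emph{From now on, $\Bif$ denotes the set where $x(c)\equiv0$ is active.} Theorem \ref{mss} will show that this agrees with the Introduction. If $c$ is fixed and $t\mapsto(c,t)$ is active at $z$, we call $z$ an \emph{active point of $\f_c$}. Repelling periodic points are active, and hence so is every point of $J(\f_c)$.

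\begin{lem}[Continuation]\label{cont}
$(a)$ Every finite orbit at $t_0$ extends, for some $k\geq1$, to a holomorphic family of orbits $z_i(s)$ at $t=t_0+s^k$, for small $s$. The velocities are holomorphic in $s$, and $dz_i/ds=v_i\,dt/ds$. Similarly, a finite orbit which ends at $x(t_0)$ extends to a holomorphic family of orbits which end at $x(t_0+s^k)$.

$(b)$ Suppose \eqref{passive} holds on a disc containing $t$ and $t'$. Then every orbit at $t$ stays within distance $C|t-t'|$ of some orbit at $t'$, in the spherical metric $|dz|/(1+|z|^2)$.
\end{lem}

\begin{proof}
$(a)$ Suppose $z_i(s)$ has been constructed. If it vanishes identically, put $z_{i+1}=c$. Otherwise, after replacing $s$ by $s^q$, we can write $z_i=\eta^q$ with $\eta$ holomorphic. Put $z_{i+1}=c+\omega\eta^p$, where $\omega^q=1$ is chosen to match the given orbit. Then $d(z_i,z_{i+1})=\beta\omega\eta^{p-q}$ is holomorphic, and
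\[
\frac{dz_{i+1}}{ds}=d(z_i,z_{i+1})\frac{dz_i}{ds}+\frac{dc}{ds}.
\]
To continue backwards, write $z_{i+1}-c=\eta^p$ and put $z_i=\omega\eta^q$ with $\omega^p=1$.

$(b)$ For a finite orbit, consider the set of $\tau\in[0,1]$ for which the assertion holds with $t+\tau(t'-t)$ in place of $t'$. It is closed and contains $0$. By $(a)$, its maximum cannot be less than $1$. A diagonal argument deals with infinite orbits.
\end{proof}

The proof of the next lemma follows Ahlfors' proof of the Schwarz lemma \cite{Ahl}.

\begin{lem}[Montel's theorem for orbits]\label{montel}
Let $y_0$ and $y_1$ be holomorphic on $U$, with $y_0(t)\neq y_1(t)$ for all $t$. If no orbit at any $t\in U$ contains $y_0(t)$ or $y_1(t)$, then the marked point is passive on $U$.
\end{lem}

\begin{proof}
Let $D$ be a disc with $\overline D\subset U$. Let $\varrho_D$ and $\varrho$ be the densities of the hyperbolic metrics of $D$ and $\C\setminus\{0,1\}$, of curvature $-1$. Put $L(t,z)=(z-y_0(t))/(y_1(t)-y_0(t))$. Fix $n$, and for an orbit $(z_i)_0^n$ at $t$ let
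\[
\sigma=\varrho(L)\,|\partial_tL+v_n\partial_zL|,\quad\text{evaluated at }(t,z_n).
\]
We claim that $\sigma\leq\varrho_D(t)$. The pairs consisting of $t\in\overline D$ and an orbit of length $n$ at $t$ form a compact space. On it, $\sigma/\varrho_D$ is continuous and vanishes over $\partial D$. Suppose its maximum exceeds $1$, and continue a maximising orbit by Lemma \ref{cont}. Then $u(s)=\log(\sigma/\varrho_D)$ is smooth near $s=0$, and its Laplacian is
\[
|dt/ds|^2(\sigma^2-\varrho_D^2).
\]
This is positive for small $s\neq0$. So $u$ is a nonconstant subharmonic function with a maximum at $0$, which is impossible.

Since $\varrho(z)(1+|z|^2)$ is bounded below, the claim gives \eqref{passive} on compact subsets of $D$.
\end{proof}

\begin{lem}\label{onto}
Let $c\neq0$, and let $W$ be an open set containing an active point $x$ of $\f_c$. Then $\Orb_c(W\setminus\{x\})=\C$.
\end{lem}

\begin{proof}
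By Lemma \ref{montel}, $\Orb_c(W)$ omits at most one point. So the complement $E$ of $\Orb_c(W\setminus\{x\})$ is countable, closed and backward invariant. Suppose it is nonempty. Intersecting with a large closed disc about $0$, we may assume it is compact.

Consider the Markov operator that sends a unit mass at $w$ to the normalised counting measure, with multiplicity, on the $p$ solutions of $z^p=(w-c)^q$. It is weakly continuous, so it fixes a probability measure $\nu$ on $E$. We have
\[
\nu\{z\}=\frac1p\sum_{w\in\f_c(z)}\nu\{w\}\quad(z\neq0),\qquad \nu\{0\}=\nu\{c\}.
\]
Since $E$ is countable, $\nu$ has an atom of largest mass $m>0$. The first equation gives $\nu\{z\}\leq m/\beta$ for $z\neq0$. As $c\neq0$, the second gives the same bound at $0$. This is a contradiction.
\end{proof}

\section{The bifurcation locus}

Let $b(c)$ be a repelling periodic point, continued holomorphically near $c_0$, with multiplier $\mu(c)$. By Koenigs' theorem there is a holomorphic family of univalent maps $\psi_c:\D\to\C^*$ with $\psi_c(0)=b(c)$, such that the branch along the cycle sends $\psi_c(\zeta)$ to $\psi_c(\mu(c)\zeta)$ whenever $|\mu(c)\zeta|<1$. The following lemma describes orbits which spend a long time near $b$.

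\begin{lem}\label{zoom}
Let $\mu$, $\kappa$ and $y$ be holomorphic near $0$, with $|\mu(0)|>1$, $y(0)\neq0$ and $\kappa(s)=\kappa_0s^\ell+\cdots$, where $\kappa_0\neq0$ and $\ell\geq1$. Choose $\epsilon_m$ with $\kappa_0\epsilon_m^\ell\mu(0)^m=1$. Then, locally uniformly in $\eta\in\C$,
\[
\frac{\mu(\epsilon_m\eta)^m}{\mu(0)^m}\to1,\qquad \mu(\epsilon_m\eta)^m\kappa(\epsilon_m\eta)\to\eta^\ell.
\]
For large $m$, the equation $\mu^m\kappa=y$ has a solution $s_m$ such that $s_m^\ell\,\mu(0)^m$ tends to a nonzero limit.
\end{lem}

\begin{proof}
The two limits hold because $m\epsilon_m\to0$. For the last assertion, apply Hurwitz's theorem at a root of $\eta^\ell=y(0)$.
\end{proof}

\begin{defi}[Prerepelling parameter]
A parameter is \emph{prerepelling} if some critical orbit reaches a repelling periodic point.
\end{defi}

This is weaker than being a Misiurewicz point in the sense of \cite{S25a}, since nothing is required of the other critical orbits.

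Let $c_0$ be prerepelling, so that $c_0\neq0$. Deleting everything up to the last visit to $0$, we obtain a regular orbit from the critical value $c_0$ to a repelling periodic point $b(c_0)$. Let $T_c$ be its branch, and put
\[
\kappa(c)=\psi_c^{-1}(T_c(c)).
\]
By Lemma \ref{finite}, $\kappa$ has an isolated zero at $c_0$, of some order $\ell$. In the next two proofs we use this notation, and we apply Lemma \ref{zoom} with $s=c-c_0$.

\begin{lem}\label{fast}
Let $c_0$ be prerepelling, let $V\subset\C$ be a nonempty open set, and let $K>0$. Every neighbourhood of $c_0$ contains a nonempty open set of parameters which have a critical orbit with $z_n\in V$ and $|v_n|>K$. In particular, $c_0\in\Bif$.
\end{lem}

\begin{proof}
By Lemma \ref{onto}, an orbit of $\f_{c_0}$ leads from some $\psi_{c_0}(y_0)$, with $y_0\neq0$, to a point of $V\setminus\Orb_{c_0}(0)$. This orbit is regular. Let $S_c$ be its branch, precomposed with $\psi_c$.

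Take $c=c_0+\epsilon_m\eta$, with $\eta$ near a root of $\eta^\ell=y_0$. Then $S_c(\mu(c)^m\kappa(c))$ is the endpoint of a holomorphic family of critical orbits. As a function of $\eta$ it converges to $S_{c_0}(\eta^\ell)$, which lies in $V$ and has nonzero derivative. Its derivative with respect to $c$ is therefore of order $1/|\epsilon_m|$.
\end{proof}

\begin{lem}[Rescaling]\label{rescale}
Let $c_0$ be prerepelling. There are numbers $\alpha_m\neq0$ and holomorphic functions $\chi_m(\xi)$ and $H_m(\xi,X)$, defined on any given compact set for large $m$, such that:
\begin{itemize}
\item[$(a)$] $\chi_m(\xi)\to c_0$ and $H_m(\xi,X)\to\xi+X$, locally uniformly;
\item[$(b)$] if $X^q=Z^p$, then $\f_{\chi_m(\xi)}$ has an orbit from $\alpha_mZ$ to $\alpha_mH_m(\xi,X)$, which depends holomorphically on $(\xi,Z,X)$ and is regular for $Z\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{onto}, an orbit of $\f_{c_0}$ leads from some $\psi_{c_0}(y_0)$, with $y_0\neq0$, to $0$. We stop it at its first visit to $0$, so that it is regular. Let $S_c$ be its branch, precomposed with $\psi_c$. Let $y(c)$ be the zero of $S_c$ near $y_0$, and let $\gamma=S_{c_0}'(y_0)\neq0$. Write
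\[
\psi_c^{-1}(T_c(c+u))=\kappa(c)+u\,\tau(c,u),\qquad \tau_0=\tau(c_0,0)\neq0.
\]
Put $\Lambda_m=\gamma\tau_0\mu(c_0)^m$, and choose $\alpha_m$ with $\alpha_m^{p-q}=\Lambda_m^{-q}$. Then $\alpha_m\to0$.

For $c=c_0+\epsilon_m\eta$, the functions $E_m(\eta)=\mu(c)^m\kappa(c)-y(c)$ converge to $\eta^\ell-y_0$, whose zeros are simple. So for large $m$ they have uniformly bounded inverse branches on a fixed disc about $0$. Define
\[
\chi_m(\xi)=c_0+\epsilon_mE_m^{-1}(\alpha_m\xi/\gamma).
\]
Now let $c=\chi_m(\xi)$ and $u=\alpha_mX/\Lambda_m$. If $X^q=Z^p$, then $u^q=(\alpha_mZ)^p$, so $c+u$ is an image of $\alpha_mZ$. Apply $T_c$ to $c+u$, and then go $m$ times around the cycle. We arrive at $\psi_c(\zeta)$, where
\[
\zeta=y(c)+\frac{\alpha_m}{\gamma}\left(\xi+X\,\frac{\mu(c)^m\,\tau(c,u)}{\mu(c_0)^m\,\tau_0}\right).
\]
The last fraction tends to $1$. Hence $H_m(\xi,X)=\alpha_m^{-1}S_c(\zeta)$ tends to $\xi+X$.
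\end{proof}

\begin{remark}\label{transfer}
The images of $Z$ under $\f_\xi$ are the points $\xi+X$ with $X^q=Z^p$. By composition, every branch $g_\xi(Z)$ of an iterate of $\f_\xi$ is therefore a limit, locally uniformly in $(\xi,Z)$, of maps $g_{m,\xi}(Z)$ which are conjugate by $z=\alpha_mZ$ to branches of iterates of $\f_{\chi_m(\xi)}$.
\end{remark}

\begin{thm}\label{mss}
The set $\Bif$ is the closure of the set of prerepelling parameters. It is also the closure of the set of parameters with an indifferent cycle. Moreover, $\partial\M\subset\Bif\subset\M$.
\end{thm}

The proof needs one more lemma, which will also be used in Section \ref{secblender}.

\begin{lem}\label{exit}
Suppose $x(c)$ is active at $c_0$, where $|c_0|\leq c_*$ and $|x(c_0)|<r_*$. Then $x$ is active at parameters $c\neq c_0$ with $|c|\geq c_*$, arbitrarily close to $c_0$.
\end{lem}

\begin{proof}
Let $U$ be a small disc about $c_0$ on which $|x|<r_*$. Let $G\subset U$ be the open set where $x(c)$ has an unbounded orbit. It is nonempty by Lemma \ref{montel}. It misses $\{|c|\leq c_*\}$, because $\Delta$ is forward invariant there. So the connected set $U\setminus\{c_0\}$ contains a point $c\in\partial G$, and $|c|\geq c_*$. All orbits at $c$ stay in $|z|\leq R(c)$, while arbitrarily close parameters have an orbit tending to $\infty$. By Lemma \ref{cont}$(b)$, $x$ is active at $c$.
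\end{proof}

\begin{proof}[Proof of Theorem \ref{mss}]
There are three steps.

\claim{A}{prerepelling parameters are dense in $\Bif$.}

They belong to $\Bif$ by Lemma \ref{fast}. Let $c_0\in\Bif$. At a fixed point $z\neq0$ with multiplier $\rho$, we have $Q_c'(z)=pz^{p-1}(1-1/\rho)$. So $Q_c$ has a multiple root only if $c=0$ or some $\rho$ equals $1$. The latter happens for finitely many $c$, and it forces $|z|=r_*$ and $|c|=|z|(1-1/\beta)=c_*$. By Lemma \ref{exit}, we may therefore assume that $Q_{c_0}$ has simple roots.

The residues of $z^{p-1}/Q_{c_0}$ add up to $1$. This says that the average of $\rho/(\rho-1)$ over the $p$ fixed points is $1$. The real part of $\rho/(\rho-1)$ is at most $1/2$ when $|\rho|\leq1$, so there is a repelling fixed point $b(c)$ for $c$ near $c_0$. Both $b(c)$ and $e^{2\pi i/p}b(c)$ are preimages of $b(c)$. By Lemma \ref{montel}, a critical orbit reaches one of them for parameters arbitrarily close to $c_0$.

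\claim{B}{parameters with an indifferent cycle accumulate at every prerepelling parameter.}

Choose $\eta$ with $\beta\eta^{p-q}=-1$, and let $\xi_0=\eta^q-\eta^p$. Then $\eta^q$ is a fixed point of $\f_{\xi_0}$ with multiplier $-1$. By Lemma \ref{finite}, its multiplier is a nonconstant function of $\xi$. By Remark \ref{transfer} and Hurwitz's theorem, $\f_{\chi_m(\xi_m)}$ has a cycle of multiplier $-1$ for suitable $\xi_m\to\xi_0$.

\claim{C}{if $\f_{c_0}$ has an indifferent cycle, then $c_0\in\Bif$.}

Suppose $c_0\notin\Bif$. The cycles of $\f_{c_0}$ of a given length form a bounded algebraic set, so they are isolated. Hence the cycle continues holomorphically over $c=c_0+s^k$ for some $k$. Its multiplier is nonconstant by Lemma \ref{finite}. After moving $c_0$ slightly, we may assume that the multiplier has modulus one and differs from $1$. The cycle $(w_i(c))$, extended periodically in $i$, is then holomorphic on a small disc $U$ about $c_0$ on which \eqref{passive} holds.

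Choose $c'\in U\setminus\mathcal E$ at which the cycle is attracting. Some critical orbit $(z_i)$ of $\f_{c'}$ is attracted to it. Indeed, otherwise we could pull back the inverse Koenigs map indefinitely without meeting the critical value, and obtain a nonconstant entire function bounded by $R(c')$. Choose $N$ so that $z_{N+i}-w_i(c')$ tends to $0$ and has modulus less than $\operatorname{diam}U$ for all $i\geq0$.

Only finitely many parameters have a critical orbit that returns to $0$ within $N$ steps. So there is a convex open set $U'\subset U$ which avoids them, contains $c'$, and contains a parameter where the cycle is repelling. The points $z_1,\ldots,z_N$ continue holomorphically to $U'$. By induction so do all later points, because \eqref{passive} keeps $z_{N+i}(c)$ within $O(\operatorname{diam}U)$ of $w_i(c_0)$, and hence away from $0$.

By Vitali's theorem, $z_{N+i}(c)-w_i(c)\to0$ throughout $U'$. Where the cycle is repelling, the critical orbit must then land on it. This happens on an open set, contrary to Lemma \ref{finite}.

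\medskip
Finally, $\Bif\subset\M$ by Claim A, since $\M$ is closed. Near a point of $\partial\M$ there are parameters with a critical orbit in $|z|\leq R(c)$, and parameters whose critical orbits all tend to $\infty$. So $\partial\M\subset\Bif$ by Lemma \ref{cont}$(b)$.
\end{proof}

\section{Blenders}\label{secblender}

\begin{defi}[Blender]
Let $V\subset\C$ be nonempty, open and bounded. It is \emph{expanding} for $\f_c$ if every point of $\overline V$ is the start of an orbit which ends in $V$ and has derivative of modulus greater than $1$. It is \emph{contracting} if every point of $\overline V$ is the end of a regular orbit which starts in $V$ and has derivative of modulus less than $1$. It is a \emph{blender} if it is both expanding and contracting.
\end{defi}

There is no expanding set for $c=0$, as it would lie in the unit circle.

By compactness, each of the two properties is witnessed by finitely many branches, and survives uniformly small perturbations of these branches. In particular it survives a small change of $c$. More precisely, there are constants $\theta>1$ and $\delta,K>0$ such that for all nearby parameters we have, respectively:
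\begin{itemize}
\item[$(E)$] for each $z\in\overline V$ there is a branch with $g_c(z)\in V$ and $|\partial_cg_c(z)|\leq K$, whose inverse is defined on $B_\delta(g_c(z))$ and has derivative of modulus at most $1/\theta$ there;
\item[$(C)$] for each $w\in\overline V$ there are $z\in V$ and a branch defined on $B_\delta(z)$, with $g_c(z)=w$ and $|g_c'|\leq1/\theta$.
\end{itemize}

\begin{lem}\label{interior}
Let $V$ be expanding for $\f_c$, and let $\Omega$ be the open set of points which have an orbit entering $V$. Then $J(\f_c)=\overline\Omega$. If $V$ is a blender, then attracting periodic points are dense in $\Omega$.
\end{lem}

\begin{proof}
Lemma \ref{onto} gives $J(\f_c)\subset\overline\Omega$. By $(E)$, every point with a regular orbit entering $V$ is active. This covers all but countably many points of $\Omega$, so every point of $\overline\Omega$ is active.

By Lemma \ref{onto} and Baire's theorem, $\Orb_c(z)$ is dense in $\C$ for a residual set of $z\in\Omega$. Discarding countably many points, we may also assume that $z\notin\Orb_c(0)$ and $0\notin\Orb_c(z)$. Then all orbits that start or end at $z$ are regular. It suffices to approximate such a point $z$ by periodic points of each kind.

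Follow $z$ into $V$ and apply $(E)$ repeatedly. For large $n$ this gives points $y_n\in V$ and inverse branches $h_n$ on $B_\delta(y_n)$ whose images shrink to $z$. Pass to a subsequence with $y_n\to y\in\overline V$. By Lemma \ref{onto}, an orbit leads from $B_{\delta/2}(y)$ to $z$. Its inverse branch $h$ maps $B_\eta(z)$ into $B_{\delta/2}(y)$, for all small $\eta$. For large $n$, the map $h_n\circ h$ sends $B_\eta(z)$ into $B_{\eta/2}(z)$. Its attracting fixed point is a repelling periodic point of $\f_c$.

Now suppose $V$ is also contracting. By Lemma \ref{onto}, an orbit leads from some $w\in V$ to $z$. Applying $(C)$ repeatedly, starting at $w$, we get for large $n$ points $y_n\in V$ and branches $g_n$ on $B_\delta(y_n)$ whose images shrink to $z$. Again assume $y_n\to y$. As $\Orb_c(z)$ is dense, some branch $g$ maps $B_\eta(z)$ into $B_{\delta/2}(y)$ for all small $\eta$. For large $n$, the branch $g_n\circ g$ has an attracting fixed point in $B_\eta(z)$.
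\end{proof}

The next theorem is the heart of the paper.

\begin{thm}\label{blender}
For all $p>q\geq2$, some prerepelling parameter has a blender.
\end{thm}

\begin{proof}
There are five claims.

\claim{A}{for $c$ near $c_*$ there is an attracting fixed point $a(c)$, with multiplier $\lambda(c)\neq0$, which attracts a critical orbit. The marked point $a(c)$ is active at $c_*$.}

Let $0<c<c_*$. On the circle $|z|=r_*$ we have $|z-c|\geq r_*-c>r_*^\beta$. By Rouch\'e's theorem, $Q_c$ has $q$ roots in $|z|<r_*$. For $c=c_*$, the only root on that circle is $r_*$.

Near $(c,z)=(c_*,r_*)$, the equation $Q_c(z)=0$ is equivalent to
\begin{equation}\label{cusp}
z-z^\beta=c,
\end{equation}
with the principal power. The left side has a nondegenerate critical point at $r_*$, which is its maximum on the positive axis. So for $c$ slightly less than $c_*$ there are two simple roots near $r_*$, and only one of them lies in $\Delta$. Let $c$ increase to $c_*$. \emph{Since $q\geq2$}, we find a root $a$ of $Q_{c_*}$ with $0<|a|<r_*$. Its multiplier satisfies $0<|\lambda|<1$, and it continues holomorphically.

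Take $c=c_*$. Let $x\in\Delta$ be a fixed point, and let $z\in\Delta\setminus\{x\}$. Following an image continuously along the segment from $x$ to $z$, we obtain $w\in\f_c(z)\subset\Delta$ with
\[
|w-x|\leq\int_{[x,z]}\beta|\zeta|^{\beta-1}|d\zeta|<|z-x|.
\]
The integral is continuous in $z$, so repeating this step produces an orbit of $z$ converging to $x$.

With $x=a$ and $z=0$, we get a critical orbit attracted to $a$, and this persists for nearby parameters. With $x=r_*$ and $z=a$, we get a bounded orbit of $a$ along which $d(z_i,z_{i+1})\to1$. If its velocities were bounded, then $v_{i+1}-v_i$ would tend to $1$, which is absurd. So $a$ is active at $c_*$.

\claim{B}{there is a disc $U$, as close to $c_*$ as we like, on which there is a repelling fixed point $b(c)$ with non-real multiplier $\mu(c)$. For some $c\in U$, an orbit leads from $a(c)$ to $b(c)$.}

By Lemma \ref{exit}, $a$ is active at some $c'\neq c_*$ with $|c'|\geq c_*$, very close to $c_*$. For $c=c'$, equation \eqref{cusp} has two distinct solutions near $r_*$. Neither is real, since a real solution would give $0<c'\leq c_*$. They do not both lie in $\Delta$, for then the map $z^\beta+c'$ would fix both and have derivative of modulus less than $1$ on the open segment between them.

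So one solution $b$ is repelling, and its multiplier $\beta b^{\beta-1}$ is not real. Let $U$ be a small disc about $c'$. The required orbit is given by Lemma \ref{montel}, applied to the two preimages $b(c)$ and $e^{2\pi i/p}b(c)$ of $b(c)$.

\medskip
For $c\in U$, let $\phi_c,\psi_c:\D\to\C^*$ be holomorphic families of linearising maps at $a(c)$ and $b(c)$. Let $\mathcal C$ be the set of $c\in U$ for which there are a regular orbit from $a(c)$ to $b(c)$, and a regular orbit from a point of $\psi_c(\D\setminus\{0\})$ to $b(c)$. The next claim says that $\mathcal C$ spirals around each of its points.

\claim{C}{$\mathcal C$ is nonempty. For each $c_0\in\mathcal C$ there are $\ell\geq1$ and $c^{(m)}\in\mathcal C$ such that $(c^{(m)}-c_0)^\ell\mu(c_0)^m$ tends to a nonzero limit.}

Let $c_0\in U$ be any parameter with an orbit from $a$ to $b$. By Lemma \ref{onto} there is also an orbit from $\psi_{c_0}(\D\setminus\{0\})$ to $b$. Using Lemma \ref{cont}, continue the first orbit forwards from $a(c)$ and the second backwards from $b(c)$, over $c=c_0+s^k$. If $c_0\in\mathcal C$, we use regular orbits and take $k=1$.

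The first orbit ends at a point $\psi_c(\kappa(s))$ with $\kappa(0)=0$. The second starts at a point $\psi_c(y(s))$ with $y(0)\neq0$. By Lemma \ref{finite}, for small $s\neq0$ both orbits are regular and $\kappa(s)\neq0$. Lemma \ref{zoom} gives solutions $s_m$ of $\mu^m\kappa=y$. At $c^{(m)}=c_0+s_m^k$, the first orbit is joined to the second by $m$ steps near $b$. Hence $c^{(m)}\in\mathcal C$, and both assertions follow.

\claim{D}{there is $\hat c\in(\overline{\mathcal C}\cap U)\setminus\mathcal E$ such that $\lambda(\hat c)$ and $\mu(\hat c)$ generate a dense subgroup of $\C^*$.}

The space $Y=\overline{\mathcal C}\cap U$ is locally compact and, by Claim C, has no isolated points. So $\mathcal E\cap Y$ is meagre in $Y$. By Baire's theorem, it suffices to show that the parameters where the subgroup is not dense also form a meagre subset of $Y$.

Choose holomorphic logarithms $L_1$ of $\lambda$ and $L_2$ of $\mu$ on $U$. If the subgroup is not dense at $c$, it is killed by a nontrivial character $e^{x+iy}\mapsto e^{i(tx+ky)}$, where $t\in\mathbb R$ and $k\in\mathbb Z$. Thus
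\[
t\operatorname{Re}L_j(c)+k\operatorname{Im}L_j(c)=2\pi n_j\qquad(j=1,2)
\]
for some integers $n_j$. It follows that $F(c)$ is real, where
\[
F=\frac{kL_1-2\pi in_1}{kL_2-2\pi in_2}\quad\text{if }k\neq0,\qquad F=i(n_2L_1-n_1L_2)\quad\text{if }k=0.
\]
In the second case $n_2\neq0$. There are countably many such holomorphic functions $F$.

None of them is a real constant. Otherwise $\log|\lambda|=-\varkappa\log|\mu|$ on $U$, for some constant $\varkappa>0$. We can continue $a$ and $b$ along a path to large values of $c$, avoiding the finitely many parameters where $Q_c$ has a multiple root. The identity persists, since both sides are harmonic. But for large $c$ both fixed points are repelling, a contradiction.

Suppose now that a nonconstant $F$ is real on a nonempty open subset of $Y$. This subset contains a point $c_0\in\mathcal C$ with $F'(c_0)\neq0$. For large $m$, the numbers $(F(c^{(m)})-F(c_0))^\ell$ are real. By Claim C, the ratios of consecutive ones tend to $1/\mu(c_0)$, which is not real. This contradiction shows that each closed set $\{F\in\mathbb R\}\cap Y$ is nowhere dense in $Y$.

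\claim{E}{every $c\in\mathcal C$ close enough to $\hat c$ has a blender.}

We work in the linearising coordinates, and write $\D_a^*$ and $\D_b^*$ for the two punctured discs. Distances and norms of derivatives are taken in the metric $|d\zeta|/|\zeta|$, so that $\|S'(\zeta)\|=|\zeta S'(\zeta)/S(\zeta)|$. We first choose two branches from $\D_b^*$ to $\D_a^*$ at the parameter $\hat c$.

By Lemma \ref{onto}, an orbit leads from a point $y_0\in\D_b^*$ to $a$. It is regular because $\hat c\notin\mathcal E$. Its branch $S_1$ has a simple zero at $y_0$, so $\|S_1'(\zeta)\|\to\infty$ as $\zeta\to y_0$. Choose a small disc $V$ near $y_0$ and a constant $A$ such that
\[
\overline V\subset\D_b^*,\qquad S_1(\overline V)\subset\D_a^*,\qquad 2<\|S_1'\|<A\ \text{ on }\overline V.
\]
We take $V$ so small that the density of our metric with respect to the Euclidean metric $|dz|$ of the dynamical plane varies on $\overline V$ by a factor less than $2$.

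By Lemma \ref{onto} and Claim A, there is also an orbit from $\D_b^*$ through $0$ into the linearising disc of $a$. It does not end at $a$, because $\hat c\notin\mathcal E$. Its derivative is zero. Moving its first point slightly, we obtain a regular orbit with arbitrarily small derivative. So there are a branch $S_2$ and a disc $V_2$ such that
\[
\overline V_2\subset\D_b^*,\qquad S_2(\overline V_2)\subset\D_a^*,\qquad \|S_2'\|<1/(2A)\ \text{ on }\overline V_2.
\]

All of this persists for $c$ near $\hat c$. Moreover, there is a fixed $\epsilon>0$ such that each of $V$, $S_1(V)$ and $S_2(V_2)$ contains a ball of radius $\epsilon$. Let $G(c)$ be the group generated by $\lambda(c)$ and $\mu(c)$. Finitely many elements of $G(\hat c)$ are $\epsilon/2$-dense in a fundamental annulus for multiplication by $\mu(\hat c)$. Hence, for $c$ near $\hat c$, the group $G(c)$ meets every ball of radius $\epsilon$ in $\C^*$.

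Fix such a parameter $c\in\mathcal C$. Let $T$ be the branch of a regular orbit from $a$ to $b$, so that $T(0)=0$ and $T'(0)\neq0$. Put $\Theta=T'(0)G(c)$. The group $\C^*/\mu^{\mathbb Z}$ is compact, so $1$ is a limit of numbers $\lambda^n\mu^m$ with $n,m\to+\infty$. The same is then true of every element of $G(c)$. Consequently, for each $\tau\in\Theta$, the isometry $\zeta\mapsto\tau\zeta$ is a locally uniform limit, on $\{|\zeta|<1,\ |\tau\zeta|<1\}$, of branches
\begin{equation}\label{passage}
\zeta\mapsto\mu^m\,T(\lambda^n\zeta)
\end{equation}
from the linearising disc of $a$ to that of $b$.

Given $\zeta\in\overline V$, choose $\tau\in\Theta$ with $\tau S_1(\zeta)\in V$. The derivative of $\tau S_1$ has norm greater than $2$.

Given $w\in\overline V$, choose $\tau'\in\Theta$ such that $w/\tau'=S_2(w')$ for some $w'\in V_2$. Then choose $\tau\in\Theta$ with $w'/\tau\in S_1(V)$. The map $\zeta\mapsto\tau'S_2(\tau S_1(\zeta))$ sends a point of $V$ to $w$, with derivative of norm less than $1/2$.

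In the Euclidean metric, these two derivatives have modulus greater than $1$ and less than $1$, respectively. The same properties hold after the linear maps are replaced by close approximations \eqref{passage}. Thus $\psi_c(V)$ is a blender.

\medskip
To finish, let $c_0\in\mathcal C$ have a blender, and let $T_c$ continue the branch $T$. By Lemma \ref{finite}, the function $c\mapsto T_c(0)$ has an isolated zero at $c_0$. By Claim A, a critical orbit of $\f_{c_0}$ enters $\phi_{c_0}(\D)$. If we start it at its last visit to $0$, it continues holomorphically in $c$, with endpoint $\phi_c(\zeta(c))$.

The functions $T_c(\lambda(c)^n\zeta(c))$ converge to $T_c(0)$ uniformly near $c_0$. By Hurwitz's theorem they have zeros tending to $c_0$. These zeros are prerepelling parameters, and those close to $c_0$ have a blender.
\end{proof}

\section{Wild parameters}

\begin{thm}\label{main}
For all $p>q\geq2$, there is an open set $\mathcal W$ of wild parameters such that $\overline{\mathcal W}=\Bif$.
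\end{thm}

\begin{proof}
Let $U_0$ be an open set which meets $\Bif$. It suffices to find a nonempty open subset of $\C$ which lies in $U_0\cap\Bif$ and consists of wild parameters.

\claim{A}{$U_0$ contains a prerepelling parameter with a blender.}

By Theorem \ref{mss}, $U_0$ contains a prerepelling parameter $c_0$. Apply Lemma \ref{rescale} to it. Let $\xi_0$ be a prerepelling parameter with a blender $V_0$, given by Theorem \ref{blender}. Since a blender is witnessed by finitely many branches, Remark \ref{transfer} shows that $\alpha_mV_0$ is a blender for $\f_{\chi_m(\xi)}$, for all large $m$ and all $\xi$ in a fixed neighbourhood of $\xi_0$.

Let $T_\xi$ be the branch of a regular orbit of $\f_{\xi_0}$ from the critical value to a repelling periodic point $b(\xi_0)$. Then $T_\xi(\xi)-b(\xi)$ has an isolated zero at $\xi_0$. Apply Remark \ref{transfer} to $T_\xi$ and to the branch along the cycle. The approximations of the latter have repelling fixed points $b_m(\xi)\to b(\xi)$, and
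\[
T_{m,\xi}(H_m(\xi,0))-b_m(\xi)\longrightarrow T_\xi(\xi)-b(\xi)
\]
uniformly near $\xi_0$. By Hurwitz's theorem, the left side has zeros $\xi_m\to\xi_0$. For large $m$, the parameter $\chi_m(\xi_m)$ lies in $U_0$, is prerepelling and has a blender.

\medskip
Call this parameter $c'$ and its blender $V$. Let $U_1\subset U_0$ be a neighbourhood of $c'$ on which $(E)$ and $(C)$ hold, with constants $\theta$, $\delta$ and $K$. By Lemma \ref{fast}, there is a nonempty open set $U_2\subset U_1$ in which every parameter has a critical orbit entering $V$ with velocity $|v|>K/(\theta-1)$.

\claim{B}{$U_2\subset\Bif$, and properties $(a)$ and $(c)$ of Definition \ref{wild} hold on $U_2$.}

Prolong the critical orbit by a branch given by $(E)$. It returns to $V$ with velocity $\tilde v=g_c'(z)v+\partial_cg_c(z)$, and
\[
|\tilde v|-\frac{K}{\theta-1}\geq\theta\left(|v|-\frac{K}{\theta-1}\right).
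\]
Repeating this, we obtain returns to the bounded set $V$ with velocities tending to $\infty$. So $c\in\Bif$. Properties $(a)$ and $(c)$ follow from Lemma \ref{interior}, since $0\in\Omega$.

\claim{C}{property $(b)$ holds on a nonempty open set $U_3\subset U_2$.}

Cover $\overline V$ by finitely many discs of radius $\delta/2$. Prerepelling parameters are dense in $U_2$, because $U_2\subset\Bif$. Applying Lemma \ref{fast} once for each disc, we find a nonempty open set $U_3\subset U_2$ on which $\Orb_c(0)$ meets all the discs. For $c\in U_3$ it then meets $B_\delta(z)$ for every $z\in V$.

Let $w\in V$. Applying $(C)$ $n$ times, we find a branch which maps one of these balls into $B_{\delta\theta^{-n}}(w)$. Hence the closure of $\Orb_c(0)$ contains $V$. Being forward invariant, it contains $\Orb_c(V)$, which equals $\C$ by Lemma \ref{onto}.
\end{proof}

\begin{cor}[\bf Hyperbolicity is not dense]\label{fatou}
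The set $\mathcal W$ is a nonempty open subset of $\M$ which accumulates at $c_*$. For $c\in\mathcal W$, the Julia set is not a hyperbolic repeller, and it has positive area and Hausdorff dimension two.
\end{cor}

\begin{proof}
The fixed point $r_*$ of $\f_{c_*}$ has multiplier $1$. By Theorems \ref{mss} and \ref{main}, $c_*\in\Bif=\overline{\mathcal W}\subset\M$. The rest follows from property $(a)$.
\end{proof}

\begin{cor}\label{regular}
Each of the sets $\Bif$ and $\M$ is the closure of its interior.
\end{cor}

\begin{proof}
Both sets are closed and contain the open set $\mathcal W$. Moreover, $\partial\M\subset\Bif=\overline{\mathcal W}$.
\end{proof}

When $q$ is large, an expanding set can be written down directly.

\begin{thm}\label{annulus}
Let $\beta_0>1$, and let $X$ be a compact subset of the annulus $c_*(\beta_0)<|c|<c^*(\beta_0)$. If $q$ is large enough and $p/q$ is close enough to $\beta_0$, then property $(a)$ of Definition \ref{wild} holds for every $c\in X$.
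\end{thm}

\begin{proof}
Consider sequences with $q_k\to\infty$, $p_k/q_k\to\beta_0$ and $c_k\to c\in X$. By compactness, it suffices to prove $(a)$ for the $k$-th correspondence when $k$ is large.

If $z_k\to z$, then the set of images of $z_k$ converges in the Hausdorff metric to the circle $|w-c|=|z|^{\beta_0}$. The moduli of the points of this circle fill the interval $I(|z|)$, where
\[
I(s)=\Big[\,\big|s^{\beta_0}-|c|\big|,\ s^{\beta_0}+|c|\,\Big].
\]
Let $R>1$ solve $R^{\beta_0}=R+|c|$. Since $|c|<c^*(\beta_0)$, we can choose $r$ with $\max(1,|c|)<r<R$. For $0\leq s\leq r$, the left endpoint of $I(s)$ is less than $r$. In particular, $r$ is interior to $I(r)$.

Let $V\subset\{|z|>1\}$ be a thin annulus around $|z|=r$. For large $k$, every point of $\overline V$ has an image in $V$, and the derivative of this step has modulus greater than $1$. So $V$ is expanding.

Finally, put $s_0=0$ and $s_{j+1}=s_j^{\beta_0}+|c|\in I(s_j)$. Then $s_{j+1}-s_j\geq|c|-c_*(\beta_0)>0$. So $s_j<r\leq s_{j+1}$ for some $j$, and then $r\in I(s_j)$. Hence for large $k$ a critical orbit enters $V$, and Lemma \ref{interior} gives $(a)$.
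\end{proof}

\begin{remark}
For polynomials, density of hyperbolicity is equivalent to the statement that every parameter outside the bifurcation locus is hyperbolic, because that locus is nowhere dense. For $q\geq2$ we have disproved the first statement. The second is not decided by our results.
\end{remark}

\end{document}
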